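# The leading coefficient in the Betti number bound for intersections of real quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the total Betti number of an arbitrary intersection of $k\ge3$ quadrics in $\mathbb{RP}^n$ is at most $\frac{2^{k-2}}{(k-1)!}n^{k-1}+O_k(n^{k-2})$. This is the upper bound conjectured by Lerario in 2012. It follows from an explicit inequality valid for all $k$, all $n$ and all even degrees. We also show that every intersection of $k$ quadrics has an arbitrarily small nonsingular perturbation whose total Betti number is at least as large, up to $O_k(n^{k-2})$. Finally, we extend the bound to systems with inequalities and to arbitrary coefficient fields.

## 1. Introduction

Write $b(Y;\mathbb K)$ for the sum of the Betti numbers of $Y$ over a field $\mathbb K$, and put $b(Y)=b(Y;\mathbb F_2)$. We use three quantities:

- $B(k,n)$ is the maximum of $b(X)$ over all common zero sets $X\subset\mathbb{RP}^n$ of $k$ quadratic forms.
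- $B^{\rm ns}(k,n)$ is the same maximum over real parts of nonsingular complete intersections.
- $\beta(k,n)$ is the total Betti number of a nonsingular complete intersection of $k$ quadrics in $\mathbb{CP}^n$.

For fixed $k\geq2$ (see §4),
$$\beta(k,n)=c_kn^{k-1}+O_k(n^{k-2}),\qquad c_2=2,\qquad c_k=\frac{2^{k-2}}{(k-1)!}\quad(k\ge3).$$

Smith's inequality gives $B^{\rm ns}(k,n)\le\beta(k,n)$. Singular intersections can exceed this value: for example, $B(2,3)=6$ while $\beta(2,3)=4$.

### Previous results

Barvinok [2] proved $B(k,n)\le n^{O(k)}$, and Basu and Kettner [3] improved the exponent. Lerario [10] proved $B(k,n)\le O(n)^{k-1}$. His leading coefficient is of order $\sqrt k\,2^{k}$, and equals $16$ for $k=4$. He conjectured that
$$B(k,n)=c_kn^{k-1}+O_k(n^{k-2}).\tag{1}$$
He proved $B(2,n)=2n$ in [11] and $B(3,n)\le n(n+1)$ in [12].

Basu and Rizzie [4] determined $c_k$ and obtained a bound of the form $(O(n/k))^{k-1}$. Their reduction to nonsingular complete intersections loses a factor exponential in $k$. To my knowledge, the upper bound in (1) was open for every $k\ge4$.

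### New results

Fix $n\ge1$ and a degree $d$. For $1\le j\le n$, let $X_j\subset\mathbb{CP}^n$ be a nonsingular complete intersection of $j$ hypersurfaces of degree $d$. Its primitive middle Betti number $\pi_j=\pi_j(n,d)$ is defined by
$$b(X_j)=(n-j+1)+\pi_j .$$
For $j>n$, put $X_j=\emptyset$ and $\pi_j=0$.

**Theorem 1.** *Let $X\subset\mathbb{RP}^n$ be the common zero set of any $k\geq1$ real forms of even degree $d\geq 2$. Then*
$$b(X)\le n+1+\pi_1+\pi_2+\dots+\pi_k .$$

**Corollary 2.** *For every fixed $k\ge2$,*
$$B(k,n)\le c_kn^{k-1}+O_k(n^{k-2}).$$
*More precisely, for all $1\le k\le (n+1)/2$,*
$$B(k,n)\le 1+\Big(1+\frac{k-1}{n-2k+2}\Big)\beta(k,n).\tag{2}$$

Thus $B(k,n)\le(1+o(1))\beta(k,n)$ throughout the range $k=o(n)$, whereas (1) concerns only fixed $k$. For four quadrics, Theorem 1 gives
$$B(4,n)\le\tfrac23n^3-n^2+\tfrac43n+3 .$$

The next result compares singular and nonsingular systems directly, and allows inequalities. For a system $q=(q_1,\dots,q_k)$ of quadratic forms and $0\le s\le k$, put
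$$S_s(q)=\{q_1=\dots=q_{k-s}=0,\ \ q_{k-s+1}\le0,\dots,q_k\le0\}\subset\mathbb{RP}^n .$$
Let $B_s(k,n)=\max_q b(S_s(q))$, so that $B_0=B$.

**Theorem 3.** *For each $k\ge3$ there is a constant $C_k$ with the following property. Let $n\ge k$, let $q$ be any system of $k$ real quadratic forms, and let $0\le s\le k$. Arbitrarily close to $q$ there is a real system defining a nonsingular complete intersection whose real part $\tilde X$ satisfies*
$$b(S_s(q))\le\begin{cases}b(\tilde X)+C_kn^{k-2}&\text{if }s=0,\\[2pt] \frac12b(\tilde X)+C_kn^{k-2}&\text{if }s\ge1.\end{cases}$$
*Moreover,*
$$B(k,n)=B^{\rm ns}(k,n)+O_k(n^{k-2}),\qquad B_s(k,n)=\tfrac12B^{\rm ns}(k,n)+O_k(n^{k-2})\quad(s\ge1).$$

Smith's inequality gives no information on odd torsion. A Morse-theoretic argument yields the same leading coefficient over every field.

**Theorem 4.** *Let $X\subset\mathbb{RP}^n$ be any intersection of $k\ge2$ quadrics, and let $\mathbb K$ be any field. Then*
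$$b(X;\mathbb K)\le3(n+1)+\sum_{i=0}^{k-2}2^i\binom{k-2}{i}\binom{n+1}{i+1}.$$
*For $k\ge3$, the right side is $c_kn^{k-1}+O_k(n^{k-2})$.*

### The lower bound in (1)

All four statements above are unconditional. The lower bound in (1) is derived in [10] from the existence of maximal real complete intersections, that is, from $B^{\rm ns}=\beta$. For $k=3$ see [9]. In general, existence is a theorem announced by Itenberg and Viro and stated in [5, Theorem 6.1]. As far as I know, only a version asymptotic in the degree has a published proof [5, 8], and I do not prove existence here.

Granting that theorem, Corollary 2 completes the proof of (1) for all $k$. Without it, Theorem 3 shows that (1) is equivalent to $B^{\rm ns}(k,n)=\beta(k,n)-O_k(n^{k-2})$, a statement about nonsingular varieties only.

### Method

Following Agrachev and Lerario [1, 10], we study the function $\sum\omega_aq_a(x)-\varepsilon|x|^2$ on $S^{k-1}\times\mathbb{RP}^n$. Their approach projects to $S^{k-1}$, where one meets a discriminant with unavoidable singularities.

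We stay on the product, where the zero set of this function is nonsingular. Each of its two sides carries essentially a full copy of the homology of $X$. A single application of Smith's inequality then gives the conjectured constant.

## 2. Standard tools

Put $P=\mathbb{RP}^n$ and $N=n+1$. Coefficients are $\mathbb F_2$ unless stated otherwise. Semialgebraic sets are triangulable [6], so excision and Mayer–Vietoris apply to compact semialgebraic subsets. We also use the following three facts.

**Vietoris–Begle.** A continuous surjection of compact semialgebraic sets with contractible fibres induces an isomorphism in cohomology, with any coefficients.

**Shrinking families.** Let $(K_\delta)_{\delta>0}$ be a semialgebraic family of compact sets that decreases to $K_0=\bigcap K_\delta$ as $\delta\downarrow0$. Then $H^*(K_\delta)\cong H^*(K_0)$ for small $\delta$, with any coefficients. Indeed, Hardt triviality [6] shows that the inclusions between the $K_\delta$ are homotopy equivalences for small $\delta$, and Čech cohomology is continuous.

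**Smith's inequality.** If $V$ is an affine or projective variety over $\mathbb R$, then $b(V(\mathbb R))\le b(V(\mathbb C))$.

## 3. Proof of Theorem 1

Let $f_1,\dots,f_k$ define $X$. Let $D\subset\mathbb R^k$ be the closed unit ball and $S=\partial D$. Since $d$ is even, we have smooth maps
$$\phi:P\to\mathbb R^k,\quad\phi(x)=\frac{(f_1(x),\dots,f_k(x))}{|x|^d},\qquad F:S\times P\to\mathbb R,\quad F(\omega,x)=\langle\omega,\phi(x)\rangle .$$
Choose $\varepsilon>0$ so small that:

- $T=\{|\phi|\le\varepsilon\}$ has the cohomology of $X$;
- $\varepsilon^2$ is a regular value of $|\phi|^2$;
- $\varepsilon$ is a regular value of $F$.

This is possible because a smooth semialgebraic function has finitely many critical values. Put
$$E_+=\{F\ge\varepsilon\},\qquad E_-=\{F\le\varepsilon\}.$$

### 3.1. The real estimate

**Lemma 5.** *We have $2b(X)\le b(E_+)+b(E_-)$. Over any field, $b(X;\mathbb K)\le b(E_-;\mathbb K)+N$.*

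*Proof.* We first show that both pairs $(D\times P,E_\pm)$ have total Betti number $b(X)$.

The set $E_+$ projects onto $T'=\{|\phi|\ge\varepsilon\}$, and the fibres are closed spherical caps or points. By Vietoris–Begle, excision and Lefschetz duality,
$$H^*(D\times P,E_+)\cong H^*(P,T')\cong H^*(T,\partial T)\cong H_{n-*}(T).$$

The fibre of $E_-$ over $x\in T$ is all of $S$. Over $x\notin T$ it is a closed cap, or a point if $k=1$. Hence $G=E_-\cup(D\times T)$ projects onto $P$ with contractible fibres, and $H^*(D\times P,G)=0$. Therefore
$$H^*(D\times P,E_-)\cong H^*(G,E_-)\cong H^*(D\times T,S\times T)\cong H^{*-k}(T).$$
This computation for $E_-$ holds over any field. Since $b(P;\mathbb K)\le N$, the second assertion follows.

Let $\rho_\pm$ be the rank of $H^*(P)\to H^*(E_\pm)$. The exact sequences of the two pairs give
$$b(X)=N+b(E_\pm)-2\rho_\pm.\tag{3}$$
Write $H^*(P)=\mathbb F_2[w]/(w^N)$. The kernel of the map to $H^*(E_\pm)$ is the ideal $(w^{\rho_\pm})$. By the relative cup product, $w^{\rho_++\rho_-}$ vanishes on $E_+\cup E_-=S\times P$. Hence $\rho_++\rho_-\ge N$. Adding the two equations (3) proves the first assertion. ∎

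### 3.2. The complex estimate

Let
$$Q=\{\omega_0^2=\omega_1^2+\dots+\omega_k^2\}\subset\mathbb{CP}^k,\qquad M=Q\times\mathbb{CP}^n.$$
Put $m=k-1=\dim Q$ and $\nu=n+m=\dim M$. Normalizing $\omega_0=1$ identifies $M(\mathbb R)$ with $S\times P$. Let $u,h\in H^2(M;\mathbb Z)$ be the hyperplane classes of the two factors.

**Lemma 6.** *Let $Y\subset M$ be a nonsingular divisor of bidegree $(1,d)$, with $d$ even, and let $V=M\setminus Y$. Then*
$$\tfrac12b(V)\le N+\sum_{j=1}^k\pi_j .$$

*Proof.* The variety $V$ is smooth and affine of dimension $\nu$, so $H^i(V)=0$ for $i>\nu$. Thus
$$b(V)=(-1)^\nu\chi(V)+2L,\qquad L=\sum_{i<\nu,\ i\not\equiv\nu\ (2)}b_i(V).\tag{4}$$

*The Euler characteristic.* By adjunction,
$$\chi(V)=\int_M\frac{c(M)}{1+[Y]}=2\,[u^{k-1}h^n]\,\frac{(1+u)^{k+1}(1+h)^N}{(1+2u)(1+u+dh)},$$
where $[u^ah^b]$ extracts a coefficient. We have
$$\frac{(1+u)^{k+1}}{1+2u}\equiv\sum_{j=1}^k(-u)^{k-j}(1+u)^j\pmod{u^k}.$$
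Again by adjunction,
$$[u^{j-1}h^n]\,\frac{(1+u)^j(1+h)^N}{1+u+dh}$$
is the Euler characteristic of the complement of a general divisor $\sum_{a=1}^j\omega_ag_a(x)=0$ of bidegree $(1,d)$ in $\mathbb{CP}^{j-1}\times\mathbb{CP}^n$. That complement is a $\mathbb C^{j-1}$-bundle over $\mathbb{CP}^n\setminus X_j$. Its Euler characteristic is therefore
$$N-\chi(X_j)=\min(j,N)-(-1)^{n-j}\pi_j.$$
Summing over $j$ gives
$$\tfrac12(-1)^\nu\chi(V)=\sum_{j=1}^k\pi_j+(-1)^\nu\sigma,\qquad\sigma=\sum_{j=1}^k(-1)^{k-j}\min(j,N).\tag{5}$$
From now on, $t$ ranges over $\{0,\dots,n\}$. Since $\min(j,N)=\#\{t:t<j\}$,
$$\sigma=\#\{t:\ t\le m,\ t\equiv m \bmod 2\}.$$
By (4) and (5), it remains to prove $L+(-1)^\nu\sigma\le N$.

*The lower Betti numbers.* Consider the Gysin sequence
$$H^{i-2}(Y)\to H^i(M)\to H^i(V)\to H^{i-1}(Y)\to H^{i+1}(M).$$
For $i<\nu$, the Lefschetz hyperplane theorem identifies the two groups of $Y$ with those of $M$. The outer maps then become multiplication by $[Y]=u+dh\equiv u\pmod2$.

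The cohomology of $M$ lies in even degrees. Hence, below degree $\nu$, the number $b_{2i}(V)$ is the dimension of the degree $2i$ part of $\operatorname{coker}u$. Likewise $b_{2i+1}(V)$ is the dimension of the degree $2i$ part of $\ker u$.

The integral cohomology of $Q$ has the standard basis
$$1,u,\dots,u^{\lfloor m/2\rfloor},\qquad\ell_{\lfloor m/2\rfloor},\dots,\ell_0,$$
where $\ell_i$ is the class of a linear subspace of dimension $i$. Here $u\ell_i=\ell_{i-1}$, and $u^{\lfloor m/2\rfloor+1}$ is divisible by $2$. So on $H^*(Q;\mathbb F_2)$:

- $\operatorname{coker}u$ has two basis elements, of degrees $0$ and $2\lceil m/2\rceil$;
- $\ker u$ has two basis elements, of degrees $2\lfloor m/2\rfloor$ and $2m$.

This includes the case $m=0$, where $Q$ is two points. Bases for the kernel and cokernel on $M$ are obtained by multiplying by the classes $h^t$.

If $\nu$ is even, then $m\equiv n\pmod 2$, and
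$$L=\#\{t:2t+2\lfloor m/2\rfloor<\nu\}+\#\{t:2t+2m<\nu\}=\lceil n/2\rceil+\tfrac12\max(n-m,0).$$
The last term plus $\sigma$ equals $\lfloor n/2\rfloor+1$. Hence $L+\sigma=N$.

If $\nu$ is odd, then
$$L=\#\{t:2t<\nu\}+\#\{t:2t+2\lceil m/2\rceil<\nu\}\le\min\big(N,\tfrac{\nu+1}2\big)+\lceil n/2\rceil .$$
When $m\le n$, we have $\sigma=\lfloor m/2\rfloor+1\ge(m+1)/2$, so $L-\sigma\le n/2+\lceil n/2\rceil\le N$. When $m>n$, we have $\sigma=\lceil n/2\rceil$, so again $L-\sigma\le N$. ∎

### 3.3. Conclusion

The real form
$$\sum_{a=1}^k\omega_af_a(x)-\varepsilon\,\omega_0\,(x_0^2+\dots+x_n^2)^{d/2}$$
has bidegree $(1,d)$. It cuts out $\{F=\varepsilon\}$ transversally in the compact manifold $M(\mathbb R)$.

By Bertini's theorem, an arbitrarily small real perturbation of its coefficients defines a nonsingular divisor $Y\subset M$. By transversality, such a perturbation changes the real zero set only by an ambient isotopy. So for $V=M\setminus Y$, the real part $V(\mathbb R)$ is diffeomorphic to the disjoint union of the interiors of $E_+$ and $E_-$.

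Lemma 5, Smith's inequality and Lemma 6 now give
$$2b(X)\le b(V(\mathbb R))\le b(V(\mathbb C))\le2\Big(N+\sum_{j=1}^k\pi_j\Big).$$
This proves Theorem 1. ∎

## 4. Proof of Corollary 2

Let $d=2$. By Hirzebruch's formula [7, §22], the Euler characteristic of an $r$-dimensional nonsingular complete intersection of $j$ quadrics is
$$[z^r]\ \frac1{(1-z)^2}\Big(\frac2{1+z}\Big)^j.$$
Subtract $r+1$ and replace $z$ by $-z$. For $j\le n$ this gives
$$\pi_j=[z^{n-j}]\frac{(2/(1-z))^j-1}{(1+z)^2}=\sum_{i=0}^{j-1}2^iA_i(n-j),\qquad A_i(r)=[z^r]\frac1{(1-z^2)(1-z)^i}.\tag{6}$$

The numbers $A_i(r)$ are nonnegative and satisfy $A_i(r)+A_i(r-1)=\binom{r+i}{i}$. For $i\ge1$ they are nondecreasing in $r$, so
$$\tfrac12\binom{r+i}{i}\le A_i(r)\le\tfrac12\binom{r+i+1}{i}.$$
Consequently $\pi_1\le1$, and
$$\pi_j=\frac{2^{j-2}}{(j-1)!}n^{j-1}+O_j(n^{j-2})\qquad(j\ge2).$$
This gives the stated values of $c_k$. Together with Theorem 1, it proves the first assertion.

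For (2), let $2\le j\le k$ and $r=n-j$. For $i\ge1$,
$$A_{i-1}(r+1)\le\binom{r+i}{i-1}=\frac{i}{r+1}\binom{r+i}{i}\le\frac{2i}{r+1}A_i(r).$$
By (6),
$$\pi_{j-1}\le\frac{j-1}{n-j+1}\,\pi_j\le\theta\,\pi_j,\qquad\text{where }\theta=\frac{k-1}{n-k+1}<1.$$
Thus $\sum_{j\le k}\pi_j\le\pi_k/(1-\theta)$. Also $n\le(n-k+1)/(1-\theta)$, because
$$(n-k+1)^2-n(n-2k+2)=(k-1)^2\ge0.$$
Theorem 1 therefore gives
$$B(k,n)\le1+\frac{n-k+1+\pi_k}{1-\theta}=1+\frac{\beta(k,n)}{1-\theta},$$
which is (2). ∎

## 5. Proof of Theorem 3

Fix $k\ge3$. Write $\lesssim$ and $\approx$ for inequality and equality up to $O_k(n^{k-2})$, uniformly in the forms.

Call a system *regular* if each of its subsystems defines a nonsingular complete intersection in $\mathbb{CP}^n$. Regular systems form a nonempty Zariski open set, invariant under scaling. The use of positive definite perturbations together with Mayer–Vietoris follows [3].

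**Step 1: replacing inequalities by equations.** For a closed semialgebraic $R\subset P$ and a quadratic form $g$, Mayer–Vietoris gives
$$b(R\cap\{g\le0\})\le b(R\cap\{g=0\})+b(R).\tag{7}$$
By induction on the number of inequalities, a set defined by at most $k-1$ quadratic equations and weak inequalities has total Betti number at most $2^{k-1}B(k-1,n)$. By Corollary 2, this is $O_k(n^{k-2})$. Applying (7) repeatedly, we obtain, for every $q$,
$$b(S_s(q))\lesssim b(S_1(q))\qquad(s\ge1).\tag{8}$$

**Step 2: one inequality gives half.** Put $Z=\{q_1=\dots=q_{k-1}=0\}$ and $Z^\pm=Z\cap\{\pm q_k\le0\}$. Then $Z^+=S_1(q)$ and $Z^+\cap Z^-=S_0(q)$. Since $b(Z)\approx0$, Mayer–Vietoris gives, for every $q$,
$$b(S_0(q))\approx b(Z^+)+b(Z^-).\tag{9}$$

If $q$ is regular, then $Z^\pm$ are compact manifolds with common boundary $S_0(q)$. By excision and Lefschetz duality, $H^*(Z,Z^+)$ has total dimension $b(Z^-)$. Hence $|b(Z^+)-b(Z^-)|\le b(Z)$, and
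$$b(S_1(q))\approx\tfrac12b(S_0(q))\qquad\text{for regular }q.\tag{10}$$

**Step 3: replacing a ray by a thin simplicial cone.** We claim that for every $q$ and every $s\ge1$ there is $\Lambda\in GL_k(\mathbb R)$ such that
$$b(S_s(\Lambda q))=b(S_1(q)).\tag{11}$$
For $\delta>0$, define $g=\Lambda q$ by
$$g_a=q_a\ \ (a\le k-s),\qquad g_a=q_a+\delta q_k\ \ (k-s<a<k),\qquad g_k=\delta q_k-\!\!\sum_{k-s<a<k}\!\!q_a.$$
The last $s$ forms sum to $s\delta q_k$. Thus $\Lambda$ is invertible, and $q_k\le0$ on $S_s(g)$. It follows that the compact sets $S_s(g)$ decrease to $S_1(q)$ as $\delta\downarrow0$. So (11) holds for small $\delta$.

**Step 4: smoothing.** Let $q$ be arbitrary. Apply (11) with $s=k$, and put $g=\Lambda q$. Choose a regular system $p$ of positive definite forms. One exists because positive definiteness is a Euclidean open condition.

The system $\tilde g=g-\varepsilon p$ is regular for all but finitely many $\varepsilon$. The sets $S_k(\tilde g)$ decrease to $S_k(g)$ as $\varepsilon\downarrow0$. Put $\tilde X=S_0(\tilde g)$. For all small $\varepsilon>0$, relations (8) and (10) give
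$$b(S_1(q))=b(S_k(g))=b(S_k(\tilde g))\lesssim b(S_1(\tilde g))\approx\tfrac12b(\tilde X).\tag{12}$$
The same complete intersection is defined by $\Lambda^{-1}\tilde g=q-\varepsilon\Lambda^{-1}p$, which tends to $q$ as $\varepsilon\to0$.

For $s\ge1$, combining (8) and (12) proves the first assertion of the theorem. For $s=0$, change the sign of $q_k$ if necessary so that $b(Z^+)\ge b(Z^-)$. Then (9) and (12) give
$$b(S_0(q))\lesssim2b(S_1(q))\lesssim b(\tilde X).$$

**Step 5: the maxima.** The upper bounds for $B$ and $B_s$ follow from Step 4, and $B\ge B^{\rm ns}$ is trivial. For $s\ge1$, take a system attaining $B^{\rm ns}(k,n)$. A small perturbation makes it regular without changing the topology of its real zero set. Then (10) and (11) give $B_s(k,n)\gtrsim\frac12B^{\rm ns}(k,n)$. ∎

**Remark.** The error terms in Theorem 3 are of lower order than the main terms, independently of the Itenberg–Viro theorem. The following elementary example shows this.

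Let $r=\lfloor N/2\rfloor\geq k$, and take $q_a=\sum_{i=1}^r\lambda_{ai}x_iy_i$ with generic coefficients. The Euler characteristic with compact supports of the plane curve $\{xy=v\}$ is $-2$ for $v\ne0$ and $-3$ for $v=0$. Integrating over the linear space $\ker(\lambda_{ai})$, we find that the affine cone $\hat X$ over $X$ satisfies
$$\pm\chi_c(\hat X)=\sum_{j=0}^r\binom rj2^j(-1)^{\max(j-k,0)}\ge2^k\binom r{k-1}-1 .$$
Since $\chi_c(\hat X)=1-2\chi(X)$,
$$B(k,n)\ge2^{k-1}\binom{r}{k-1}-1=\frac{n^{k-1}}{(k-1)!}+O_k(n^{k-2}).$$
In particular, $B(k,n)/B^{\rm ns}(k,n)=1+O_k(1/n)$.

## 6. Proof of Theorem 4

Use the notation of §3 with $d=2$ and $f_a=q_a$. Put $q_0=-\varepsilon|x|^2$ and
$$\Phi=\sum_{a=0}^k\omega_aq_a(x),$$
where $\omega_0=1$ on $S\times P$. Then $E_-=\{\Phi\le0\}$. Put
$$\mu=\sum_{i=0}^{k-2}2^i\binom{k-2}{i}\binom N{i+1}.$$
By Lemma 5, it suffices to prove $b(E_-;\mathbb K)\le2N+\mu$. Small perturbations of $q_0,\dots,q_k$ preserve the diffeomorphism type of $E_-$. We may therefore assume that these forms are generic, and in particular that $q_0\pm q_k$ are nondegenerate.

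**Counting critical points.** Consider the height function $\eta=\omega_k$. Away from the poles $\omega_k=\pm1$, it is a submersion on $S\times P$. There, the critical points of $\eta|_{\partial E_-}$ are the zeros of
$$\Psi=(\Phi,\ d\Phi|_{\ker d\eta}),$$
where we normalize $|x|=1$. This is a section of a rank $\nu$ vector bundle over a $\nu$-dimensional manifold.

Forms of bidegree $(1,2)$ realize every $1$-jet at every point. By parametric transversality, for generic forms all zeros of $\Psi$ are nondegenerate and satisfy $\omega_1\ne0$. They are then nondegenerate critical points of $\eta|_{\partial E_-}$.

Where $\omega_1\ne0$, the vector fields $\omega_1\partial_{\omega_a}-\omega_a\partial_{\omega_1}$, for $2\le a\le k-1$, frame the tangent spaces of the level sets of $\eta$ in $S$. By Euler's identity, the components of $\Psi$ are therefore equivalent, by a pointwise invertible linear change, to
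$$\frac{\partial\Phi}{\partial x_i}\quad(0\le i\le n),\qquad\omega_1q_a(x)-\omega_aq_1(x)\quad(2\le a\le k-1).$$
These are $N$ forms of bidegree $(1,1)$ and $k-2$ forms of bidegree $(1,2)$ on $M$. A nondegenerate real zero is an isolated complex zero. By Bézout's inequality, the number of critical points is at most
$$\int_M(u+h)^N(u+2h)^{k-2}=2\mu .$$

**Morse theory.** Over small caps around the two poles, $E_-$ is a trivial bundle with fibre $\{q_0\pm q_k\le0\}$. Each of these two fibres is empty or deformation retracts to a projective subspace. So each has total Betti number at most $N$.

Start from the part of $E_-$ over the southern cap, and let $\eta$ increase. Between the caps there are no interior critical points. By Morse theory for manifolds with boundary, a boundary critical point attaches one cell if $\eta$ increases along the inward normal. Otherwise it leaves the homotopy type unchanged.

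Replacing $\eta$ by $-\eta$ exchanges these two kinds of critical points. We may thus assume that at most $\mu$ cells are attached. Finally, adding the part over the last cap contributes the relative homology of $(D^{k-1},S^{k-2})$ times the fibre, which has total dimension at most $N$. Hence
$$b(E_-;\mathbb K)\le N+\mu+N,$$
as required. ∎

## References

1. A. Agrachev, A. Lerario, *Systems of quadratic inequalities*, Proc. London Math. Soc. 105 (2012), 622–660.
2. A. Barvinok, *On the Betti numbers of semialgebraic sets defined by few quadratic inequalities*, Math. Z. 225 (1997), 231–244.
3. S. Basu, M. Kettner, *A sharper estimate on the Betti numbers of sets defined by quadratic inequalities*, Discrete Comput. Geom. 39 (2008); arXiv:math/0610954.
4. S. Basu, A. Rizzie, *Multi-degree bounds on the Betti numbers of real varieties and semi-algebraic sets and applications*, Discrete Comput. Geom. 59 (2018); arXiv:1507.03958.
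5. B. Bertrand, *Asymptotically maximal families of hypersurfaces in toric varieties*, Geom. Dedicata 118 (2006); arXiv:math/0504482.
6. J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
7. F. Hirzebruch, *Topological Methods in Algebraic Geometry*, 3rd ed., Springer, 1966.
8. I. Itenberg, O. Viro, *Asymptotically maximal real algebraic hypersurfaces of projective space*, Proceedings of the Gökova Geometry–Topology Conference 2006.
9. V. A. Krasnov, *Maximal intersections of three real quadrics*, Izv. Math. 75 (2011), 569–587.
10. A. Lerario, *Complexity of intersections of real quadrics and topology of symmetric determinantal varieties*, J. Eur. Math. Soc. 18 (2016), 353–379. Statements are quoted from arXiv:1211.1444.
11. A. Lerario, *Convex pencils of real quadratic forms*, Discrete Comput. Geom. 48 (2012); arXiv:1106.4678.
12. A. Lerario, *The total Betti number of the intersection of three real quadrics*, Adv. Geom. 14 (2014); arXiv:1111.3847.
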